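\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theoremannounce}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{A}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Frc}{\mathcal{F}}
\newcommand{\Loc}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

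\begin{document}

\title[Ultralocal Ginsparg--Wilson fermions in odd dimensions]{Ultralocal Ginsparg--Wilson fermions\linebreak in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd dimensions the Ginsparg--Wilson relation expresses an exact lattice form of parity. We settle the question of when it has ultralocal, that is finite range, translation invariant solutions. The Ginsparg--Wilson kernel may be any local operator, and no rotation symmetry is assumed. In odd dimension $d$, a solution with $n$ flavours and no doublers exists if and only if $2^{(d-1)/2}$ divides $n$. More generally, we determine all configurations of Dirac cones which can occur. The obstruction comes from the equivariant $K$-theory of a ring of fractions of the trigonometric polynomials. By contrast, the relation in its customary form with adjoints, taken by itself, has an explicit ultralocal one-flavour solution in every dimension.
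\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=(\R/2\pi\Z)^d$. We identify a translation invariant operator on $\ell^2(\Z^d)\otimes\C^N$ with its symbol, a matrix function on $\T^d$. The operator is \emph{local} if the symbol is smooth, and \emph{ultralocal} if the symbol is a trigonometric polynomial. Fix anticommuting hermitian involutions $\gamma_1,\ldots,\gamma_d$ of size $s=2^{\lfloor d/2\rfloor}$. A \emph{doubler-free Dirac operator with $n$ flavours} is a local operator $D$ of size $N=sn$ such that $D(p)$ is invertible for $p\neq0$ and
\[
D(p)=i\,(\gamma\cdot p)\otimes1_n+O(|p|^2).
\]

In even dimensions, Ginsparg and Wilson \cite{GW} proposed to ask that the part of the propagator $D^{-1}$ which breaks chiral symmetry be local. This yields an exact symmetry \cite{Luscher}. Whether such a $D$ can be ultralocal was studied in \cite{Horvath98,Bietenholz,Horvath99}, and this line of work led to the following result.

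\begin{theoremannounce}[Horv\'ath, Balwe and Mendris]
Let $d$ be even. There is no ultralocal doubler-free Dirac operator with one flavour which has the symmetries of the hypercubic lattice and for which $D^{-1}+\gamma_5D^{-1}\gamma_5$ has an exponentially decaying kernel.
\end{theoremannounce}

This is \cite[Theorem 1]{HBM}, known as strong non-ultralocality. In odd dimensions there is no $\gamma_5$, and it is parity, $x\mapsto-x$, which forbids a mass \cite{KN}. Bietenholz and Nishimura \cite{BN} showed that the Ginsparg--Wilson mechanism applies to it. The condition is now that the even part of the propagator be local:
\begin{equation}\label{eq_P}
D(p)^{-1}+D(-p)^{-1}=2R(p),\qquad R\text{ smooth on }\T^d.
\end{equation}
We call this the \emph{parity Ginsparg--Wilson relation}. To our knowledge, the ultralocality question for \eqref{eq_P} with a general local kernel $R$ has remained open. We answer it as follows.

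\begin{theorem}\label{thm_intro_flavours}
Let $d,n\geq1$. An ultralocal doubler-free Dirac operator with $n$ flavours satisfying \eqref{eq_P} exists if and only if
\[
2^{\lfloor(d-1)/2\rfloor}\ \text{ divides }\ n.
\]
In that case one can arrange that $D(-p)=D(p)^\dagger$ and that $R$ is the reciprocal of a positive scalar trigonometric polynomial.
\end{theorem}

Thus a single flavour is impossible in every dimension $d\geq3$. The least possible number of flavours is $2$ for $d=3$, and $4$ for $d=5$.

Theorem \ref{thm_intro_flavours} is a special case of a complete list of the possible spectra of massless modes. We say that $D$ has a \emph{cone of multiplicity $n$} at $z\in\T^d$ if, in suitable bases of kernel and cokernel, the map $\ker D(z)\to\coker D(z)$ induced by $\sum k_\mu\partial_\mu D(z)$ is $i(\gamma\cdot k)\otimes1_n$ for all $k\in\R^d$. Multiplicity zero means that $D(z)$ is invertible. The $2^d$ momenta $\pi c$ with $c\in\{0,1\}^d$ are the fixed points of $p\mapsto-p$. We call them the \emph{corners}.

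\begin{theorem}\label{thm_intro_cones}
Let $f\colon\T^d\to\Z_{\geq0}$ have finite support. The following are equivalent:
\begin{enumerate}
\item Some ultralocal solution of \eqref{eq_P} has a cone of multiplicity $f(z)$ at every $z\in\T^d$.
\item The function $f$ is even, and for every $h\in\{0,1\}^d$ we have
\begin{equation}\label{eq_conecong}
\sum_{c\in\{0,1\}^d}(-1)^{h\cdot c}f(\pi c)\equiv0\pmod{2^{\lfloor(d-1)/2\rfloor}}.
\end{equation}
\end{enumerate}
\end{theorem}

See Theorem \ref{thm_main} for details. Every even $f$ occurs for some \emph{local} solution, so the congruences are caused by the finite range alone. Their necessity holds much more generally: Theorem \ref{thm_congruence} makes no assumption on the shape of the zeros of $D$, and it allows parity to act on flavours and sublattices.

One usually assumes $D(-p)=D(p)^\dagger$ from the outset, as in \cite{BN}, and then writes \eqref{eq_P} in the form $D+D^\dagger=2D^\dagger RD$. It turns out that the latter equation, taken by itself, is no obstacle to finite range.

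\begin{theorem}\label{thm_intro_adjoint}
In every dimension there is an ultralocal doubler-free Dirac operator with one flavour such that
\[
D+D^\dagger=2\,Q^{-1}D^\dagger D
\]
for a positive scalar trigonometric polynomial $Q$. It has range at most two in each coordinate direction, and it is covariant under all proper rotations of the hypercubic lattice.
\end{theorem}

The operator is written down in \eqref{eq_explicit}. It is also an ingredient in the proof of Theorem \ref{thm_intro_cones}.

The proof in \cite{HBM} restricts $D$ to a coordinate plane and uses the lattice symmetries there. Without these symmetries the one-flavour problem cannot be decided on a plane, since Theorem \ref{thm_intro_flavours} provides solutions for $d=2$. Instead, we invert all trigonometric polynomials without real zeros. A solution of \eqref{eq_P} defines a module with involution over the resulting ring, and its class in the Grothendieck group must come from before the localization. This gives the congruences. For the converse, we compare with equivariant topological $K$-theory and approximate.

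Several of these ideas have a history. That finite range is obstructed by the difference between algebraic and topological $K$-theory goes back, for band insulators, to Dubail and Read \cite{DR,Read}. Loday \cite{Loday} had used the same difference for polynomial maps from tori to spheres; see \cite{Banecki} for recent work in that direction. Counting parity eigenvalues at the corners is familiar from \cite{HPB,TZMV}. The approximation by products of Cayley transforms is a simple case of the method of Bochnak and Kucharz \cite{BK}.

All statements concern translation invariant operators. The non-existence results therefore apply to any gauge covariant operator, by taking the trivial gauge field. We do not claim that our solutions keep their properties in a general gauge field.\medskip

\textit{Conventions: }The adjoint is denoted by $\dagger$, and $\gamma\cdot p=\sum\gamma_\mu p_\mu$. For $h,c\in\{0,1\}^d$ we put $\chi_h(c)=(-1)^{h\cdot c}$. By Fourier inversion on $(\Z/2)^d$, a function $\nu$ on $\{0,1\}^d$ is an integral linear combination of the $\chi_h$ if and only if $\sum_c\chi_h(c)\nu(c)\in2^d\Z$ for all $h$.

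\section{Symbols and their denominators}

Let $\Pol=\C[e^{\pm ip_1},\ldots,e^{\pm ip_d}]$ be the ring of trigonometric polynomials and $\Frc$ its field of fractions. An element of $\Frc$ is \emph{regular at} $z\in\T^d$ if it has a denominator which does not vanish at $z$. Such elements form a local ring $\Loc_z$. Let $\Reg$ be the ring of elements which are regular at all points of $\T^d$. It is stable under complex conjugation and under $p\mapsto-p$. If a matrix over $\Reg$ is invertible at every point of $\T^d$, its inverse is again a matrix over $\Reg$.

\begin{lemma}\label{lem_denominators}
We have the following:
\begin{enumerate}
\item If $x\in\Frc$ agrees near $z$, wherever it is defined, with a smooth function, then $x\in\Loc_z$.
\item For every matrix $X$ over $\Reg$ there is a positive even $q\in\Pol$ with $q(0)=1$ such that $qX$ has entries in $\Pol$.
\end{enumerate}
\end{lemma}

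\begin{proof}
(1) Write $x=a/b$ with $a,b\in\Pol$. Near $z$ we have $a=bg$ with $g$ smooth, because the zero set of $b$ is nowhere dense. Taking Taylor series shows that $a\in b\,\C[[p-z]]$. The ring $\C[[p-z]]$ is the completion of $\Loc_z$, so it is faithfully flat over it. Hence $a\in b\,\Loc_z$.

(2) Let $b_1,\ldots,b_k$ generate the ideal $\{b\in\Pol: bX\text{ has entries in }\Pol\}$. They have no common zero on $\T^d$. Thus $b=\sum\overline{b_j}b_j$ is positive and lies in the ideal. Take $q(p)=b(p)b(-p)/b(0)^2$.
\end{proof}

Next, we allow parity to act on the internal indices.

\begin{definition}
A \emph{cocycle} is a matrix function $U$ with $U(p)U(-p)=1$. Let $\Pi$ be a cocycle with entries in $\Pol$. A matrix $D$ over $\Pol$ with $\det D\neq0$ in $\Pol$ satisfies the \emph{Ginsparg--Wilson relation for $\Pi$} if
\begin{equation}\label{eq_PPi}
D(p)^{-1}+\Pi(p)D(-p)^{-1}\Pi(-p)=2R(p),
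\end{equation}
where $R$ extends to a smooth function on $\T^d$.
\end{definition}

For $\Pi=1$ this is \eqref{eq_P}. A constant $\Pi$ assigns intrinsic parities to the fields. Monomial entries arise when the unit cell contains several sites.

\begin{lemma}\label{lem_modified}
Suppose $D$ satisfies the Ginsparg--Wilson relation for $\Pi$. Then
\[
U:=(2DR-1)\Pi
\]
is a cocycle with entries in $\Reg$, and $U(p)D(-p)=D(p)\Pi(p)$. In particular, $D(z)$ and $D(-z)$ have the same rank for every $z$.
\end{lemma}

\begin{proof}
By \eqref{eq_PPi} the entries of $R$ lie in $\Frc$, so they lie in $\Reg$ by Lemma \ref{lem_denominators}. Multiplying \eqref{eq_PPi} by $D(p)$ on the left and by $\Pi(p)$ on the right gives $U(p)=D(p)\Pi(p)D(-p)^{-1}$. Both identities follow in $\Frc$, hence at every point. They show that $U(z)$ is invertible, which gives the last claim.
\end{proof}

Up to sign, $U$ describes the modified parity transformation of \cite{BN}.

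\begin{example}
Finite differentiability of $R$ would not lead to any obstruction. Put $w=\sum_\mu(1-\cos p_\mu)$ and $D=i\sum_\mu\gamma_\mu\sin p_\mu+w^j$ with $j\geq2$. This operator is ultralocal and doubler-free. The even part of its propagator is $w^j/(w^{2j}+\sum_\mu\sin^2p_\mu)$, which is of class $C^{2j-3}$.
\end{example}

\section{Traces at the corners}

The next proposition is the source of all our obstructions. It can be deduced from the holomorphic Lefschetz formula \cite{AB} on $(\mathbb{P}^1)^d$, and it is related to Moody's induction theorem \cite{Moody} for the group $\Z^d\rtimes\Z/2$. We give a direct proof.

\begin{proposition}\label{prop_traces}
Let $U$ be an $N\times N$ cocycle with entries in $\Frc$ which are regular at all corners. Then $c\mapsto\tr U(\pi c)$ is an integral linear combination of the $\chi_h$.
\end{proposition}

\begin{proof}
(Step 1) We pass to homogeneous coordinates. Let $S=\C[u_1,v_1,\ldots,u_d,v_d]$, graded by $\Z^d$, where $u_\mu$ and $v_\mu$ have the $\mu$-th basis vector as their degree. One should think of $\cos(p_\mu/2)$ and $\sin(p_\mu/2)$. Let $\widetilde S$ be obtained from $S$ by inverting all non-zero homogeneous elements. The substitution
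\[
e^{ip_\mu}=\frac{u_\mu+iv_\mu}{u_\mu-iv_\mu}
\]
identifies $\Frc$ with the degree zero part of $\widetilde S$. The involution $p\mapsto-p$ becomes the automorphism $\iota$ which fixes the $u_\mu$ and negates the $v_\mu$. The corner $\pi c$ corresponds to the point $x_c$ with $(u_\mu,v_\mu)=(1,0)$ if $c_\mu=0$, and $(u_\mu,v_\mu)=(0,1)$ if $c_\mu=1$.

Let $\Sigma_c$ be the set of $\iota$-invariant homogeneous elements of $S$ which do not vanish at $x_c$. If $b$ is homogeneous, then $(\iota b)(x_c)=\pm b(x_c)$. So any homogeneous denominator $b$ with $b(x_c)\neq0$ can be replaced by $b\cdot\iota b\in\Sigma_c$. Thus $\Loc_{\pi c}$ is the degree zero part of $\Sigma_c^{-1}S$.

(Step 2) Define $\tau(y)=U\cdot\iota(y)$ for $y\in\widetilde S^N$. This is an $\iota$-semilinear involution. Let $e_1,\ldots,e_N$ be the standard basis, and let $M\subset\widetilde S^N$ be the $S$-submodule generated by the $2N$ vectors $e_j\pm\tau e_j$. They have degree zero and are eigenvectors of $\tau$, or zero. Recording the eigenvalues of $\iota$ and $\tau$ refines the gradings of $S$ and $M$ to gradings by $\Z^d\times\Z/2$. By Hilbert's syzygy theorem there is a graded resolution
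\[
0\to F_\ell\to\cdots\to F_0\to M\to0
\]
by finitely generated graded free modules. Let $B_i$ be a homogeneous basis of $F_i$, and write $(a(g),\epsilon(g))$ for the degree of $g\in B_i$. The resolution is compatible with the semilinear involutions given by $\tau g=(-1)^{\epsilon(g)}g$.

(Step 3) Fix $c$. Invert $\Sigma_c$ and take the part of $\Z^d$-degree zero. This operation is exact. It turns $M$ into the $\Loc_{\pi c}$-span of the $e_j$ and the $Ue_j$, which is $\Loc_{\pi c}^N$ because $U$ is regular at $\pi c$. Let $w_\mu$ be the one among $u_\mu,v_\mu$ which does not vanish at $x_c$. It becomes invertible since $w_\mu^2\in\Sigma_c$. The summand $Sg$ turns into the free $\Loc_{\pi c}$-module on $w^{-a(g)}g$, and $\tau$ multiplies this generator by $(-1)^{\epsilon(g)+a(g)\cdot c}$.

We have obtained a bounded exact complex of free $\Loc_{\pi c}$-modules. It stays exact after reduction to the residue field $\C$, where $\tau$ becomes linear. On the reduction of $\Loc_{\pi c}^N$ it acts as $U(\pi c)$. Taking traces, we find
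\[
\tr U(\pi c)=\sum_{i=0}^{\ell}(-1)^i\sum_{g\in B_i}(-1)^{\epsilon(g)}(-1)^{a(g)\cdot c}.
\]
The degrees $(a(g),\epsilon(g))$ do not depend on $c$, so this proves the claim.
\end{proof}

\begin{theorem}\label{thm_congruence}
Suppose that the ultralocal operator $D$ satisfies the Ginsparg--Wilson relation for $\Pi$. At each corner $z=\pi c$, the involution $\Pi(z)$ preserves the kernel and the image of $D(z)$. Put
\[
\nu(c)=\tr\bigl(\Pi(z)\mid\ker D(z)\bigr)+\tr\bigl(\Pi(z)\mid\coker D(z)\bigr).
\]
Then $\sum_c\chi_h(c)\nu(c)\equiv0\pmod{2^d}$ for all $h$. In particular, for $\Pi=1$,
\begin{equation}\label{eq_kercong}
\sum_{c}\chi_h(c)\dim\ker D(\pi c)\equiv0\pmod{2^{d-1}}\qquad\text{for all }h\in\{0,1\}^d.
\end{equation}
\end{theorem}

\begin{proof}
Let $U$ be as in Lemma \ref{lem_modified}, and evaluate all matrices at $z$. As $z=-z$, we have
\[
UD=D\Pi\qquad\text{and}\qquad U+\Pi=2DR\Pi.
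\]
By the first equation, $\Pi$ preserves $\ker D$ and $U$ preserves $\im D$. Moreover, $D$ identifies the action of $\Pi$ on $\C^N/\ker D$ with the action of $U$ on $\im D$. By the second equation, $\Pi$ also preserves $\im D$, and $U=-\Pi$ on $\coker D$. Therefore
\[
\tr U=\bigl(\tr\Pi-\tr(\Pi\mid\ker D)\bigr)-\tr(\Pi\mid\coker D).
\]
So $\nu(c)=\tr\Pi(\pi c)-\tr U(\pi c)$. Now apply Proposition \ref{prop_traces} to both $\Pi$ and $U$.
\end{proof}

\section{Rational unitary symbols}

To go back from the congruences to operators, we need enough unitary matrices over $\Reg$. They come from Theorem \ref{thm_intro_adjoint}. The construction is a variant of the classical Hopf construction, applied to the Wilson operator.

\begin{proof}[Proof of Theorem \ref{thm_intro_adjoint}]
For $x=(x_0,\ldots,x_d)\in\R^{d+1}$ put $\sigma(x)=x_0+i\sum_\mu x_\mu\gamma_\mu$. Then
\begin{equation}\label{eq_clifford}
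\sigma(x)^\dagger\sigma(y)+\sigma(y)^\dagger\sigma(x)=2\,x\cdot y,\qquad\sigma(x)\sigma(x)^\dagger=|x|^2.
\end{equation}
Define two maps $\T^d\to\R^{d+1}$ by
\begin{align*}
b(p)&=\Bigl(\,\sum_\mu(1-\cos p_\mu),\ \sin p_1,\ \ldots,\ \sin p_d\Bigr),\\
a(p)&=\prod_\mu\cos^2\frac{p_\mu}{2}\cdot\Bigl(1,\ -\tan\frac{p_1}{2},\ \ldots,\ -\tan\frac{p_d}{2}\Bigr).
\end{align*}
All components are trigonometric polynomials of degree at most one in each variable. The identity $\tan(p/2)\sin p=1-\cos p$ shows that $a\cdot b=0$. The only zero of $b$ is $p=0$, and $a(0)=(1,0,\ldots,0)$. Hence
\[
Q:=|a+b|^2=|a|^2+|b|^2
\]
is positive everywhere. We put
\begin{equation}\label{eq_explicit}
D=\sigma(a+b)^\dagger\,\sigma(b).
\end{equation}
By \eqref{eq_clifford} we have $D+D^\dagger=2|b|^2$ and $D^\dagger D=Q\,|b|^2$. This is the asserted relation, and it shows that $D(p)$ is invertible for $p\neq0$. Near the origin, $\sigma(a+b)=1+O(|p|)$ and $\sigma(b)=i\gamma\cdot p+O(|p|^2)$, so $D=i\gamma\cdot p+O(|p|^2)$.

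Finally, a signed permutation of the $p_\mu$ fixes the zeroth components of $a$ and $b$, and acts on the others by the same signed permutation. If its determinant is one, it therefore conjugates $D$ by the corresponding spin matrix.
\end{proof}

For a hermitian matrix $H$, write $\kappa(H)=(1+iH)(1-iH)^{-1}$ for the Cayley transform.

\begin{lemma}\label{lem_K1}
Every class in $K^1(\T^d)=\varinjlim_N[\T^d,\mathrm{U}(N)]$ is represented by a unitary matrix over $\Reg$.
\end{lemma}

\begin{proof}
The classes which are so represented form a subgroup. After one suspension, $\T^d$ splits into a wedge of spheres indexed by the coordinate subtori. So $K^1(\T^d)$ is generated by the pullbacks of generators of $K^1(S^k)$ along the maps $\T^d\to\T^k\to S^k$. Here $k$ is odd, the first map is a coordinate projection, and the second has degree one. It thus suffices to treat $d=k$ odd and the class coming from $S^d$.

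Take $D$ and $Q$ from Theorem \ref{thm_intro_adjoint}. Away from the origin, the hermitian part of $QD^{-1}$ is $1$, so $QD^{-1}=1-iH$ with $H$ hermitian. Then
\[
V:=2Q^{-1}D-1=\kappa(H)
\]
is a unitary matrix over $\Reg$. Near the origin $H=\gamma\cdot p/|p|^2+O(1)$. Let $\varphi\geq0$ be a radial cutoff function which is supported in a small ball and equals $1$ near $0$. Put
\[
H_t=(1-t)H+t\,\varphi(p)\,\frac{\gamma\cdot p}{|p|^2}\qquad(0\leq t\leq1).
\]
We have $H_t=\gamma\cdot p/|p|^2+O(1)$ uniformly in $t$. So $\kappa(H_t)$ extends continuously to $p=0$ with the value $-1$, and gives a homotopy from $V$ to
\[
\kappa(H_1)=\cos\theta+i\sin\theta\;\frac{\gamma\cdot p}{|p|},\qquad\theta=2\arctan\frac{\varphi(p)}{|p|}.
\]
This is the composite of a map $\T^d\to S^d$ of degree $\pm1$ with $\sigma\colon S^d\to\mathrm{U}(s)$. The $\gamma_\mu$ form an irreducible Clifford module, so $\sigma$ generates $\pi_d(\mathrm{U})\cong\Z$ by \cite{ABS}.
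\end{proof}

\begin{proposition}\label{prop_unitary}
Let $g\colon\T^d\to\mathrm{U}(N)$ be smooth and let $Z\subset\T^d$ be finite. For all large $k$, the map $g\oplus1_k$ is a $C^1$-limit of unitary matrices over $\Reg$ which have the same $1$-jet as $g\oplus1_k$ at the points of $Z$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_K1}, for large $k$ we can write $g\oplus1_k=g'r$, where $r$ is a unitary matrix over $\Reg$ and $g'$ is smoothly homotopic to $1$. Subdividing the homotopy expresses $g'$ as a product of smooth unitary functions close to $1$. Thus $g'=\kappa(H_1)\cdots\kappa(H_j)$ with smooth hermitian functions $H_i$.

Hermitian trigonometric polynomials are dense in the $C^1$-norm, and they realize arbitrary hermitian $1$-jets on the finite set $Z$. So each $H_i$ is a $C^1$-limit of such polynomials with the same $1$-jets on $Z$: first approximate, and then correct the small error in the jets by means of a fixed linear right inverse of the jet map. The Cayley transform of a hermitian matrix over $\Pol$ is a unitary matrix over $\Reg$, and the claim follows.
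\end{proof}

\section{Proof of the main theorem}

Let $G=\Z/2$ act on $\T^d$ by $p\mapsto-p$. A continuous unitary cocycle $U$ makes the trivial bundle into a $G$-bundle $E_U$, through $(-p,\xi)\mapsto(p,U(p)\xi)$. We use three known facts.
\begin{enumerate}
\item[(a)] The group $K^0_G(\T^d)\cong K_0(C^*(\Z^d\rtimes G))$ is free abelian, of rank $3\cdot2^{d-1}$. See Davis and L\"uck \cite{DL}.
\item[(b)] A class in $K^0_G(\T^d)\otimes\C$ is determined by its image in $K^0(\T^d)\otimes\C$ together with the traces of the involution on the fibres over the fixed points. This is a special case of the decomposition theorem of Atiyah and Segal \cite{AS}.
\item[(c)] Every $G$-bundle over a compact space is a direct summand of a trivial bundle with constant action. See Segal \cite{Segal}.
\end{enumerate}

\begin{lemma}\label{lem_gauge}
Let $U_0$ be a smooth unitary $N\times N$ cocycle such that $c\mapsto\tr U_0(\pi c)$ is an integral linear combination of the $\chi_h$. Then there are a constant diagonal matrix $\Pi'$ with entries $\pm1$, a unitary cocycle $U_1$ over $\Pol$, and a smooth unitary function $g$ such that
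\begin{equation}\label{eq_gauge}
U_0(p)\oplus\Pi'=g(p)\,U_1(p)\,g(-p)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tr U_0(\pi c)=\sum_ha_h\chi_h(c)$. Let $U_1$ be the diagonal cocycle which has $|a_h|$ entries equal to $\operatorname{sign}(a_h)e^{ih\cdot p}$ for each $h$. It has the same traces at the corners as $U_0$. Its size is congruent modulo $2$ to $\sum a_h=\tr U_0(0)$, hence to $N$, because $U_0(0)$ is an involution. Add blocks $\operatorname{diag}(1,-1)$ to the smaller of $U_0$ and $U_1$ until the sizes agree. This does not change the traces.

By (a) and (b), the two $G$-bundles now have the same class in $K^0_G(\T^d)$. By (c), they become isomorphic after adding the same constant diagonal cocycle to both. The isomorphism can be made smooth by approximating and averaging over $G$, and then unitary by polar decomposition. A unitary isomorphism is precisely a function $g$ as in \eqref{eq_gauge}.
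\end{proof}

We can now show that \eqref{eq_kercong} is the only obstruction to approximating a local solution by rational ones.

\begin{proposition}\label{prop_approx}
Let $D_0$ be a smooth $N\times N$ symbol which is invertible at some point, and such that $D_0-1$ is a unitary cocycle. Suppose that $D_0$ satisfies the congruences \eqref{eq_kercong}, and let $Z\subset\T^d$ be finite. Then $D_0$ is a $C^1$-limit of matrices $D_1$ over $\Reg$ which have the same $1$-jets as $D_0$ on $Z$ and satisfy
\begin{equation}\label{eq_normalized}
D_1(p)^{-1}+D_1(-p)^{-1}=1,\qquad D_1(-p)=D_1(p)^\dagger.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $Z=-Z$.

(Step 1) Put $U_0=D_0-1$. At a corner, $U_0$ is an involution whose $(-1)$-eigenspace is the kernel of $D_0$. Thus $\tr U_0(\pi c)=N-2\dim\ker D_0(\pi c)$. By \eqref{eq_kercong} this is an integral combination of the $\chi_h$, so Lemma \ref{lem_gauge} applies. Adding an identity block to each of $\Pi'$, $U_1$ and $g$, we may assume that Proposition \ref{prop_unitary} holds for $g$ with $k=0$. Let $\tilde g$ be a unitary matrix over $\Reg$ which is $C^1$-close to $g$ and has the same $1$-jets on $Z$. Then
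\[
U(p):=\tilde g(p)\,U_1(p)\,\tilde g(-p)^{-1}
\]
is a unitary cocycle over $\Reg$. It is $C^1$-close to $U_0\oplus\Pi'$ and has the same $1$-jets on $Z$.

(Step 2) Put $\Pi=1_N\oplus\Pi'$, $Y=U\Pi$ and $\widehat D=1+Y$. Then $\widehat D$ is $C^1$-close to $D_0\oplus2$, with the same $1$-jets on $Z$. In particular, it is invertible over $\Frc$. We have
\[
\Pi\,Y(-p)\,\Pi=\Pi\,U(p)^{-1}=Y(p)^{-1}=Y(p)^\dagger.
\]
Together with $(1+Y)^{-1}+(1+Y^{-1})^{-1}=1$, this gives
\begin{equation}\label{eq_big}
\widehat D(p)^{-1}+\Pi\,\widehat D(-p)^{-1}\Pi=1,\qquad\Pi\,\widehat D(-p)^{-1}\Pi=\bigl(\widehat D(p)^{-1}\bigr)^\dagger.
\end{equation}

(Step 3) It remains to remove the extra components. Write $\widehat D$ in blocks according to $\Pi=1_N\oplus\Pi'$. The block $\widehat D_{22}$ is close to $2$, so it is invertible over $\Reg$. The Schur complement
\[
D_1=\widehat D_{11}-\widehat D_{12}\widehat D_{22}^{-1}\widehat D_{21}
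\]
is a matrix over $\Reg$. It is $C^1$-close to $D_0$ and has the same $1$-jets on $Z$. Its inverse is the upper left block of $\widehat D^{-1}$. So the upper left blocks of \eqref{eq_big} give \eqref{eq_normalized}.
\end{proof}

The following theorem contains Theorems \ref{thm_intro_flavours} and \ref{thm_intro_cones}.

\begin{theorem}\label{thm_main}
Let $f\colon\T^d\to\Z_{\geq0}$ be non-zero and of finite support.
\begin{enumerate}
\item If an ultralocal solution of \eqref{eq_P} has a cone of multiplicity $f(z)$ at every $z$, then $f$ is even and satisfies \eqref{eq_conecong}.
\item Conversely, suppose that $f$ is even and satisfies \eqref{eq_conecong}. Then there is such a solution $D$ of size $N=s\cdot\max f$, with $D(-p)=D(p)^\dagger$ and $R=1/(2q)$ for a positive scalar $q\in\Pol$.
\item If moreover $f$ is supported at the origin, then $D$ can be taken to be a doubler-free Dirac operator with $f(0)$ flavours.
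\end{enumerate}
\end{theorem}

\begin{proof}
At a cone of multiplicity $f(z)$ the kernel has dimension $s\,f(z)$. Since
\[
d-1-\lfloor d/2\rfloor=\lfloor(d-1)/2\rfloor,
\]
the congruences \eqref{eq_conecong} and \eqref{eq_kercong} are equivalent. So (1) follows from Lemma \ref{lem_modified} and Theorem \ref{thm_congruence}.

For (2), we first build a local solution. Let $Z$ be the support of $f$ and $n=\max f$. For $z\in Z$ choose an orthogonal projection $e_z$ of rank $f(z)$ on $\C^n$, with $e_{-z}=e_z$. Let $\varphi$ be a real radial cutoff function, equal to $1$ near $0$, whose translates by the points of $Z$ have disjoint supports. On $\T^d\setminus Z$ put
\[
H(p)=\sum_{z\in Z}\varphi(p-z)\,\bigl(\gamma\cdot(p-z)\bigr)^{-1}\otimes e_z,\qquad D_0=\bigl(\tfrac12-iH\bigr)^{-1}.
\]
The function $H$ is hermitian and odd, so $D_0-1=\kappa(2H)$ is a unitary cocycle. For small $k$ we have
\[
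D_0(z+k)=(\gamma\cdot k)\bigl(\tfrac12\gamma\cdot k-i\bigr)^{-1}\otimes e_z\;+\;2\otimes(1-e_z).
\]
Hence $D_0$ extends smoothly to $\T^d$ and has a cone of multiplicity $f(z)$ at every $z$. Moreover, there is a constant $C$ such that $\|D_0(p)^{-1}\|\leq C/\dist(p,Z)$ for all $p\notin Z$.

Now take $D_1$ from Proposition \ref{prop_approx}. It has the same cones on $Z$, since these depend only on the $1$-jet. As $D_1-D_0$ vanishes on $Z$, a sufficiently good $C^1$-approximation satisfies
\[
\|D_1(p)-D_0(p)\|\leq\frac{\dist(p,Z)}{2C}.
\]
So $D_1(p)$ is invertible for $p\notin Z$. Choose $q$ for $D_1$ as in Lemma \ref{lem_denominators}, and put $D=qD_1$. This operator is ultralocal and still has the same cones. Since $q$ is real and even, \eqref{eq_normalized} gives $D(-p)=D(p)^\dagger$ and \eqref{eq_P} with $R=1/(2q)$.

In the situation of (3) we have $e_0=1$ and $q(0)=1$. Therefore $D(p)=i(\gamma\cdot p)\otimes1_n+O(|p|^2)$.
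\end{proof}

The construction of $D_0$ used only that $f$ is even. This justifies the remark in the introduction that local solutions exist for all even $f$.

\begin{example}
For $d=3$, the congruences say that the number of cones at the corners is even. The other cones come in pairs $\pm z$. So an even function $f$ occurs if and only if the total number of cones is even.

For $d=5$, the congruences say that $\sum_cf(\pi c)$ is divisible by $4$ and that $\sum_cf(\pi c)\,c=0$ in $\mathbb{F}_2^5$. For instance, four simple cones at distinct corners occur if and only if these corners form an affine plane over $\mathbb{F}_2$.
\end{example}

\section{Comparison with other symmetries}

First, let parity act on the flavours by a hermitian involution $\eta$ of $\C^n$. The number of flavours is then replaced by a signed count.

\begin{theorem}
An ultralocal doubler-free Dirac operator with $n$ flavours satisfying the Ginsparg--Wilson relation for $\Pi=1_s\otimes\eta$ exists if and only if $2^{\lfloor(d-1)/2\rfloor}$ divides $\tr\eta$. In that case one can arrange that $\Pi D(-p)\Pi=D(p)^\dagger$.
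\end{theorem}

\begin{proof}
In Theorem \ref{thm_congruence} we have $\nu(0)=2s\tr\eta$, and $\nu(c)=0$ for $c\neq0$. This gives the necessity.

Conversely, $\eta$ is unitarily equivalent to a direct sum of a scalar block $\pm1$ of size $|\tr\eta|$ and of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For the scalar block, use Theorem \ref{thm_intro_flavours}. For each of the other blocks, use $D(p)=D'(p)\oplus D'(-p)^\dagger$, where $D'$ is the operator \eqref{eq_explicit}. Exchanging the two summands turns $D(-p)$ into $D(p)^\dagger$. The hermitian part of $D^{-1}$ is $Q^{-1}$, so \eqref{eq_PPi} holds.
\end{proof}

Secondly, let $d$ be even. The map $x\mapsto-x$ is then a rotation, which acts on spinors through $\gamma_5$. So our result also bears on chiral symmetry.

\begin{corollary}
Let $d$ be even, and let $D$ be an ultralocal doubler-free Dirac operator with $n$ flavours such that $D^{-1}+\gamma_5D^{-1}\gamma_5$ is local. If $D(-p)=\gamma_5D(p)\gamma_5$, then $2^{d/2-1}$ divides $n$.
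\end{corollary}

\begin{proof}
The two hypotheses together imply \eqref{eq_P}. Apply Theorem \ref{thm_intro_flavours}.
\end{proof}

For $d\geq4$ this contains the theorem of Horv\'ath, Balwe and Mendris. It uses a single element of the hypercubic group, and it also covers several flavours with arbitrary mixing at higher order.

\appendix

\section{An explicit operator with the least number of flavours}

Let $d=2m+1$. We give a second proof of the existence statement in Theorem \ref{thm_intro_flavours}, which uses no topology. By taking direct sums, it suffices to treat $n=2^m$. The construction is modelled on staggered fermions \cite{Susskind}.

Consider the complex Clifford algebra on anticommuting involutions $e_1,\ldots,e_d$. Its monomials $e_I$, for $I\subset[d]=\{1,\ldots,d\}$, are taken to be orthonormal. Choose a scalar $\lambda$ such that the central element $\omega=\lambda e_1\cdots e_d$ has square one. Let $\Gamma_\mu$ be left multiplication by $\omega e_\mu$ on the even part of the algebra, which has dimension $2^{d-1}$.

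The $\Gamma_\mu$ are anticommuting hermitian involutions, and their product is the scalar $\lambda^{-1}$. For the appropriate sign of $\lambda$, they are therefore unitarily equivalent to the $\gamma_\mu\otimes1_n$. Moreover, $\Gamma_\mu e_I$ is a multiple of $e_J$, where $J$ is the symmetric difference of $I$ and $[d]\setminus\{\mu\}$.

Put $u_\mu=\cos(p_\mu/2)$, $v_\mu=\sin(p_\mu/2)$ and $u_I=\prod_{\mu\in I}u_\mu$. Let $\Phi$ be the diagonal matrix with $\Phi e_I=u_Ie_I$, and define
\[
\Delta=\sum_\mu v_\mu\Gamma_\mu,\qquad F=\Delta^2=\sum_\mu v_\mu^2,\qquad T=u_{[d]}\,\Phi\Delta\Phi.
\]
The contribution of $\Gamma_\mu$ to the $(J,I)$-entry of $T$ is a constant times
\[
u_{[d]}\,u_Iu_J\,v_\mu=(u_\mu v_\mu)\,u_\mu^{2\delta}\prod_{\nu\neq\mu}u_\nu^2,
\]
where $\delta=1$ if $\mu\in I$, and $\delta=0$ otherwise. Thus $T$ is an odd hermitian matrix over $\Pol$. The function $F\in\Pol$ is even and vanishes only at the origin.

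It follows that $H=T/(2F)$ is odd, hermitian and regular away from $0$. Near $0$ its inverse is smooth:
\[
H^{-1}=2\,u_{[d]}^{-1}\,\Phi^{-1}\Delta\Phi^{-1}=\Gamma\cdot p+O(|p|^3).
\]
Put $D_1=(\frac12-iH)^{-1}$. Away from $0$ it is regular and invertible. Near $0$ it equals
\[
H^{-1}\bigl(\tfrac12H^{-1}-i\bigr)^{-1}=i\,\Gamma\cdot p+O(|p|^2).
\]
By Lemma \ref{lem_denominators} it is a matrix over $\Reg$, and it satisfies \eqref{eq_normalized}. Multiplying by a denominator $q$ from the same lemma gives the required ultralocal operator.

\end{document}
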